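# A short proof of three-term reciprocity for twisted GL(2) L-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dasgupta, Khan and Tang proved an exact reciprocity formula linking three twisted first moments of the $L$-function of a holomorphic cusp form. We derive it from one change of variables and one binomial expansion. The same argument, with Green's identity and Taylor's formula, proves the companion theorem for Maass forms, with explicit coefficients and no restriction on the sizes of the moduli. Neither proof takes a functional equation as input.

## 1. Introduction

Let $F$ be a holomorphic or Maass Hecke cusp form for $SL_2(\mathbb Z)$. Its Hecke eigenvalues $\lambda(n)$ are real, and we normalize them so that the central point is $1/2$. Write $e(x)=e^{2\pi ix}$. For $a\in\mathbb Q$ put

$$L_s(a)=L(\tfrac12+s,F,a)=\sum_{n\ge1}\frac{\lambda(n)e(na)}{n^{1/2+s}} .$$

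The series converges absolutely for $\operatorname{Re}s>1/2$, by the classical bound $\sum_{n\le X}\lambda(n)^2\ll X$. It is continued analytically by Hecke's integrals (6) and (9) below. For a prime $q\nmid pr$ define

$$M(p,r;q)=\frac1{q-1}\Big(\sum_{\chi\bmod q}^{*}\tau(\chi)L(\tfrac12,F\otimes\bar\chi)\chi(p)\bar\chi(r)+(\lambda(q)\sqrt q-2)L(\tfrac12,F)\Big),$$

where the sum is over primitive characters and $\tau(\chi)$ is the Gauss sum. For distinct odd primes $p,q,r$ put

$$R=M(p,r;q)-M(-q,r;p)-M(-p,q;r).$$

In a fraction, a bar over an integer denotes its inverse modulo the denominator.

**Theorem A** ([DKT, Theorem 1.1]). *If $F$ is holomorphic of weight $k$, then*

$$R=\sum_{j=1}^{k/2-1}\frac1{j!}\frac{\Gamma(\frac k2+j)}{\Gamma(\frac k2-j)}\Big(\frac{2\pi iq}{pr}\Big)^{-j}\Big(L_j\Big(-\frac{\bar pq}r\Big)+(-1)^ji^kL_j\Big(\frac{q\bar r}p\Big)\Big).$$

*In particular, $R\ll pr/q$ when $pr\ll q$.*

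**Theorem B.** *Let $F$ be a Maass form with Laplace eigenvalue $\frac14-\nu^2$ and parity $\epsilon=\pm1$. Put*

$$c_j=\frac1{j!}\prod_{l=0}^{j-1}\big(\nu^2-(l+\tfrac12)^2\big).$$

*For every integer $N\ge0$, uniformly in $p,q,r$,*

$$R=\sum_{j=1}^{N}c_j\Big(\frac{2\pi iq}{pr}\Big)^{-j}\Big(L_j\Big(-\frac{\bar pq}r\Big)+\epsilon L_j\Big(-\frac{q\bar r}p\Big)\Big)+O_{F,N}\Big(\Big(\frac{pr}q\Big)^{N+1}\Big).$$

### Previous work

Reciprocity laws of this kind were found for Dirichlet $L$-functions by Conrey, and refined by Young [Y] and Bettin [B].

Dasgupta, Khan and Tang [DKT], building on [BKT], prove Theorem A by Mellin inversion, the functional equation, convexity bounds, Stirling's expansion, stationary phase, and the exact evaluation of a Mellin–Barnes integral. For Maass forms they sketch a proof of an expansion with unspecified coefficients, for $pr<q^{1-\varepsilon}$ [DKT, Theorem 1.3].

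The shortest route to Theorem A that I know in the literature is through Nordentoft's quantum modularity formula [N, Theorem 4.4], which extends [BD, Lemma 9.3]. It is cited in [DKT] only for $r=1$. However, it holds for every matrix not fixing $\infty$, and with the matrix of §2.2 it yields Theorem A. On that route one splits a period integral in two, transforms one piece, and expands the pieces by two different computations. One computation produces values $L_{-j}$ to the left of the critical strip. These must then be converted by the functional equation and its gamma factors.

For Maass forms, Drappeau and Nordentoft [DN] proved quantum modularity and a two-term reciprocity law with an error term. Bettin, Drappeau and Lee [BDL] obtained more uniform estimates for the resulting period functions.

### What is new

1. **The proof of Theorem A (§3).** Like [BD] and [N], it uses period integrals. The simplification is to transform the *whole* period before splitting it. The integrand is then symmetric, up to sign, in its two endpoints, so one expansion gives both halves of the formula in their final form. The second computation, the values $L_{-j}$ and the appeal to the functional equation all disappear.

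2. **The proof of Theorem B (§4).** It follows the same steps and involves no oscillatory integral estimates. The explicit coefficients and the full uniformity appear to be new.

3. **A correction (§5).** The coefficients in [DKT, Theorem 1.3] are stated to depend only on $j$ and the form. We show that they must also depend on $p,q,r$, although they are bounded independently of them. With this correction, that theorem follows from Theorem B.

The ingredients are classical. Splitting a path at a cusp is the basic device of modular symbols [M]. The differential in §3 is the one used for cycle integrals [S, KZ]. Green's form was applied to periods of Maass forms, with a different kernel, by Lewis and Zagier [LZ], and Stokes' formula is used for weight 2 forms in [DN]. No result of these papers is assumed below.

## 2. Three cusps

### 2.1. Moments are additive twists

We first check the Birch–Stevens formula

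$$M(p,r;q)=L_0(\bar pr/q).\tag{1}$$

Put $S_s(\chi)=\sum_{b=1}^{q-1}\chi(b)L_s(b/q)$. If $\chi$ is primitive, then $S_s(\chi)=\tau(\chi)L(\frac12+s,F\otimes\bar\chi)$. For the principal character $\chi_0$, use $\sum_{b=1}^{q-1}e(nb/q)=q\mathbf 1_{q\mid n}-1$ and the Hecke relation $\lambda(qn)=\lambda(q)\lambda(n)-\mathbf 1_{q\mid n}\lambda(n/q)$. They give

$$S_s(\chi_0)=(\lambda(q)q^{1/2-s}-q^{-2s}-1)L_s(0).$$

Both identities hold for large $\operatorname{Re}s$, hence at $s=0$. Thus $M(p,r;q)=\frac1{q-1}\sum_{\chi\bmod q}\chi(p)\bar\chi(r)S_0(\chi)$, and orthogonality gives (1).

### 2.2. A matrix

Choose integers $C,D$ with $rC-pD=1$. Since $(p,qC)=1$, there are integers $A,B$ with $-AqC-Bp=1$. Set

$$\alpha=\frac{qD}r,\qquad\beta=\frac{qC}p,\qquad\gamma=\begin{pmatrix}A&B\\p&-qC\end{pmatrix}\in SL_2(\mathbb Z).$$

Then

$$\gamma\beta=\infty,\qquad\beta-\alpha=\frac q{pr},\qquad\alpha\equiv-\frac{\bar pq}r,\qquad\beta\equiv\frac{q\bar r}p\pmod 1.\tag{2}$$

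Also $\gamma\alpha=-AD-Br/q\equiv\bar pr/q$ and $\gamma\infty=A/p\equiv-\bar qr/p$ modulo 1. So (1) gives

$$R=L_0(\gamma\alpha)-L_0(\gamma\infty)-L_0(\alpha).\tag{3}$$

### 2.3. The change of variables

Write $z=x+iy$ for a point of the upper half-plane $\mathbb H$. A cusp is a point of $\mathbb Q\cup\{\infty\}$.

**Lemma.** *For distinct cusps $a,b$, let $\omega_{a,b}$ be a closed 1-form on $\mathbb H$ that decays exponentially as $y\to\infty$, uniformly in each vertical strip. Suppose that $\sigma^*\omega_{\sigma a,\sigma b}=\omega_{a,b}$ for all $\sigma\in SL_2(\mathbb Z)$. Then for every cusp $a\neq\beta$,*

$$\int_{\gamma a}^\infty\omega_{\gamma a,\infty}=\int_a^\beta\omega_{a,\beta}=\int_a^\infty\omega_{a,\beta}-\int_\beta^\infty\omega_{a,\beta}.\tag{4}$$

*The integrals are along geodesics, and $\int_\infty^\infty=0$.*

*Proof.* By the decay, a primitive of any of these forms has a limit at $\infty$, the same along all vertical lines. Every cusp is equivalent to $\infty$, so by invariance the primitive has a limit at every cusp, the same along all geodesics ending there. Each integral is a difference of two such limits, which gives the second equality. The first is the substitution $z\mapsto\gamma z$. ∎

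We shall build the forms from

$$w_{a,b}(z)=\frac{z-a}{z-b},$$

where a factor containing $\infty$ is replaced by 1. We have

$$w_{b,a}=1/w_{a,b},\qquad w_{\sigma a,\sigma b}\circ\sigma\in\mathbb R^\times\cdot w_{a,b}.\tag{5}$$

The second relation holds because a real Möbius map is determined, up to a real scalar, by its zero and its pole.

## 3. Proof of Theorem A

Let $f(z)=\sum\lambda(n)n^{(k-1)/2}e(nz)$ and $m=k/2-1$. Hecke's integral is

$$\int_0^\infty f(a+iy)\,y^{m+s}\,dy=\frac{\Gamma(m+s+1)}{(2\pi)^{m+s+1}}\,L_s(a).\tag{6}$$

It follows by termwise integration for large $\operatorname{Re}s$, and the left side is entire because $f$ is cuspidal. Define

$$Q_{a,b}=\frac{w_{a,b}}{w'_{a,b}},\qquad\omega_{a,b}=\frac{(-2\pi i)^{m+1}}{m!}\,f(z)\,Q_{a,b}(z)^m\,dz .$$

Thus $Q_{a,b}=(z-a)(z-b)/(a-b)$ for finite $a,b$, and $Q_{a,\infty}=z-a$. These forms are holomorphic, hence closed, and they decay exponentially at $\infty$.

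By (5), $Q_{\sigma a,\sigma b}(\sigma z)=\sigma'(z)Q_{a,b}(z)$. Modularity says that $f(\sigma z)\sigma'(z)^{m+1}=f(z)$. So the Lemma applies. Also $Q_{a,b}=-Q_{b,a}$, so $\omega_{a,b}=-i^k\omega_{b,a}$.

For $a\in\mathbb Q$, the binomial theorem and (6) give

$$
\begin{aligned}
V(a,b):=\int_a^\infty\omega_{a,b}
&=\frac{(2\pi)^{m+1}}{m!}\int_0^\infty f(a+iy)\,y^m\Big(1+\frac y{i(b-a)}\Big)^m dy\\
&=\sum_{j=0}^m\frac{(m+j)!}{j!\,(m-j)!}\,\frac{L_j(a)}{(2\pi i(b-a))^j}.
\end{aligned}\tag{7}
$$

For $b=\infty$ we read $1/(b-a)=0$, so that $V(a,\infty)=L_0(a)$. Now (4), with $a=\alpha$ and with $a=\infty$, says

$$L_0(\gamma\alpha)=V(\alpha,\beta)+i^kV(\beta,\alpha),\qquad L_0(\gamma\infty)=i^kL_0(\beta).$$

By (3), therefore, $R$ is $V(\alpha,\beta)+i^kV(\beta,\alpha)$ with the two terms $j=0$ removed. By (7) and (2), this is the formula of Theorem A. The bound follows because $|L_j(a)|\le\sum|\lambda(n)|n^{-3/2}$ for $j\ge1$. ∎

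## 4. Proof of Theorem B

### Standard facts

Put $W(y)=\sqrt y\,K_\nu(2\pi y)$. Since $\frac14-\nu^2>0$, the function $W$ is real, and $W$, $yW'$, $y^2W''$ are $O(y^\eta e^{-y})$ for some $\eta>0$. The Maass form is, up to a scalar,

$$g(z)=\sum_{n\ge1}\frac{\lambda(n)}{\sqrt n}\,W(ny)\big(e(nx)+\epsilon e(-nx)\big),$$

so $\bar g=\epsilon g$. The function $|g|+y|\nabla g|$ is $SL_2(\mathbb Z)$-invariant and is $O(e^{-y})$ for $y\ge1/2$. Hence it decays exponentially at every cusp, and

$$|g|+y|\nabla g|\ll_g e^{-y}\quad\text{on all of }\mathbb H.\tag{8}$$

The Mellin transform of $W$ is

$$G(s)=\int_0^\infty W(y)y^{s-1}dy=\tfrac14\pi^{-s-1/2}\,\Gamma\Big(\frac{s+\frac12+\nu}2\Big)\Gamma\Big(\frac{s+\frac12-\nu}2\Big),$$

which is positive for real $s\ge0$. Termwise integration gives

$$
\begin{aligned}
\int_0^\infty g(a+iy)\,y^{s-1}dy&=G(s)\big(L_s(a)+\epsilon L_s(-a)\big),\\
\int_0^\infty g_x(a+iy)\,y^{s}\,dy&=2\pi i\,G(s+1)\big(L_s(a)-\epsilon L_s(-a)\big).
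\end{aligned}
$$

The left sides are entire. Eliminating $L_s(-a)$, we obtain Hecke's integral in the form

$$\int_0^\infty\big(G(s)\,yg_x+2\pi iG(s+1)\,g\big)(a+iy)\;y^{s-1}dy=4\pi i\,G(s)G(s+1)L_s(a).\tag{9}$$

### The closed form

For $u\in\mathbb R$ put

$$H(u)=\int_0^\infty W(t)\,e(-tu)\,\frac{dt}t .$$

The function $H$ and each of its derivatives are bounded. Moreover $H^{(j)}(0)=(-2\pi i)^jG(j)$ and $H(-u)=\overline{H(u)}$.

The function $H(x/y)=\int_0^\infty W(ty)e(-tx)\,dt/t$ is a Laplace eigenfunction with the same eigenvalue as $g$, since each $W(ty)e(-tx)$ is one. The same is true of

$$h=H(u_{a,b}),\qquad u_{a,b}=\frac{\operatorname{Re}w_{a,b}}{\operatorname{Im}w_{a,b}},$$

because one of $\pm w_{a,b}$ is an isometry of $\mathbb H$. Writing $*d\phi=\phi_x\,dy-\phi_y\,dx$, define

$$\omega_{a,b}=\frac{h\,{*dg}-g\,{*dh}}{4\pi i\,G(0)G(1)} .$$

These forms satisfy the hypotheses of the Lemma:

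- They are closed, because $h(g_{xx}+g_{yy})=g(h_{xx}+h_{yy})$.
- They decay by (8), because $h$ and $\nabla h$ grow at most polynomially as $y\to\infty$ in a vertical strip.
- They are invariant, because $u_{\sigma a,\sigma b}\circ\sigma=u_{a,b}$ by (5), and $*$ commutes with holomorphic pullback.

Also $u_{a,b}=-u_{b,a}$ by (5), so $\omega_{a,b}=-\epsilon\,\overline{\omega_{b,a}}$.

### The expansion

For finite $a,b$ we have

$$u_{a,b}=\frac{(x-a)(x-b)+y^2}{(a-b)y},\qquad u_{a,\infty}=\frac{x-a}y.$$

On the line $x=a$, therefore, $u_{a,b}=y/(a-b)$ and $\partial_xu_{a,b}=1/y$. Again we read $1/(a-b)=0$ if $b=\infty$. So $V(a,b):=\int_a^\infty\omega_{a,b}$ equals

$$\frac1{4\pi iG(0)G(1)}\int_0^\infty\Big(H\Big(\frac y{a-b}\Big)\,yg_x(a+iy)-H'\Big(\frac y{a-b}\Big)\,g(a+iy)\Big)\frac{dy}y .$$

In particular $V(a,\infty)=L_0(a)$, by (9) at $s=0$.

For finite $b$, replace $H$ and $H'$ by their Taylor polynomials of degree $N$ at 0. By (8), the error is

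$$\ll_{g,N}|b-a|^{-N-1}\int_0^\infty y^Ne^{-y}dy.$$

By (9) at $s=j$, the terms of degree $j$ contribute

$$\frac{(2\pi i)^j}{j!\,(b-a)^j}\cdot\frac{G(j)G(j+1)}{G(0)G(1)}\,L_j(a).$$

The relation $\Gamma(z+1)=z\Gamma(z)$ gives $G(l+2)/G(l)=(\nu^2-(l+\frac12)^2)/(2\pi i)^2$. Multiplying over $0\le l<j$ shows that the second fraction is $j!\,c_j(2\pi i)^{-2j}$. Hence

$$V(a,b)=\sum_{j=0}^Nc_j\,\frac{L_j(a)}{(2\pi i(b-a))^j}+O_{g,N}\big(|b-a|^{-N-1}\big).\tag{10}$$

Now (4), with $a=\alpha$ and with $a=\infty$, gives the exact identities

$$L_0(\gamma\alpha)=V(\alpha,\beta)+\epsilon\,\overline{V(\beta,\alpha)},\qquad L_0(\gamma\infty)=\epsilon\,\overline{L_0(\beta)}.$$

Insert these and (10) into (3). The terms $j=0$ cancel. Since $c_j$ is real and $\overline{L_j(\beta)}=L_j(-\beta)$, Theorem B follows from (2). ∎

## 5. Complements

### Even and odd characters

For Maass forms, [DKT] use the moments

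$$M^\pm(p,r;q)=\tfrac12\big(M(p,r;q)\pm M(-p,r;q)\big),$$

which keep only the characters with $\chi(-1)=\pm1$. By (1), $M(-p,r;q)=\overline{M(p,r;q)}$. Write $[z]^\pm=(z\pm\bar z)/2$. Applying $[\,\cdot\,]^\pm$ to Theorem B gives

$$M^\pm(p,r;q)\mp M^\pm(q,r;p)\mp M^\pm(p,q;r)=\sum_{j=1}^Nb_j^\pm\Big(\frac{2\pi q}{pr}\Big)^{-j}+O_{g,N}\Big(\Big(\frac{pr}q\Big)^{N+1}\Big),\tag{11}$$

where

$$b_j^\pm=c_j\Big[i^{-j}\Big(L_j\Big(-\frac{\bar pq}r\Big)+\epsilon L_j\Big(-\frac{q\bar r}p\Big)\Big)\Big]^\pm\ll_{g,j}1 .$$

This is the expansion of [DKT, Theorem 1.3], without the hypothesis $pr<q^{1-\varepsilon}$.

The coefficients cannot be taken independent of $p,q,r$, even under that hypothesis. To see this, fix a sign and put $\Phi(x)=c_1[-iL_1(x)]^\pm$. Its Fourier series converges absolutely, so $\Phi$ is continuous on $\mathbb R/\mathbb Z$. It is nonconstant, because $c_1=\nu^2-\frac14\ne0$ and $\lambda(1)=1$.

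Suppose that (11) held for $N=1$ with a constant $b$ in place of $b_1^\pm$. Fix $p,r$, and let $q\to\infty$ through the primes in any reduced class modulo $pr$. Comparing the two expansions gives

$$\Phi(u/r)+\epsilon\,\Phi(v/p)=b\qquad\text{for all integers $u,v$ with } r\nmid u,\ p\nmid v.$$

As $p$ and $r$ vary, the points $(u/r,v/p)$ are dense in $(\mathbb R/\mathbb Z)^2$. So $\Phi$ would be constant, a contradiction.

### Other moduli

In the proofs of Theorems A and B, primality was used only for (1). With $R$ defined by (3), both theorems hold for all pairwise coprime positive integers $p,q,r$. Taking $r=1$ gives [DKT, Corollaries 1.2 and 1.4], the latter with the coefficients in (11).
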